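\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\Ga}{\Gamma}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Harm}{\mathrm{Harm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{Strong homotopy algebras of a K\"ahler manifold\\ in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Merkulov's strong homotopy algebras are given by sums over trees. We extend
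the construction to graphs with loops, for the de Rham and Dolbeault algebras
of a compact K\"ahler manifold and for the polyvector fields of a Calabi--Yau
manifold. The resulting integrals of the Green operator converge absolutely
and satisfy the associativity conditions of all genera. On harmonic forms,
every graph with at least one edge gives zero.

With another propagator, the de Rham vanishing holds on every compact
$\p\bp$-manifold. It is not a consequence of the vanishing for trees.
\end{abstract}

\section{Introduction}

Let $W$ be a subcomplex of a differential associative superalgebra $(V,d)$.
Merkulov \cite{Me} proved that if $1-[d,Q]$ maps $V$ into $W$ for some odd
operator $Q$, then explicit sums over trees make $W$ an $A_\infty$-algebra.
From Hodge theory he obtained two such algebras on a compact K\"ahler
manifold $M$, and a third when $M$ is Calabi--Yau. The algebraic theorem has
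since been generalized, notably by Markl \cite{Ma} and Petersen \cite{Pe}.

The three geometric algebras have a trace, so Merkulov's formula can also be
written down for a graph with loops. It becomes an integral over $M^k$ of a
product of singular kernels. We prove the following for the kernel of the
Hodge homotopy, $d^*G$ or $\bp^*G$.
\begin{itemize}
\item[(A)] All these integrals converge absolutely and satisfy the
associativity conditions of all genera, with no correction terms. Every
subcomplex satisfying Merkulov's assumption therefore carries an explicit
strong homotopy Frobenius algebra (Theorem~\ref{main}). In the de Rham case
$M$ may be any closed oriented Riemannian manifold of even dimension.
\item[(B)] In the three K\"ahler cases, each graph with at least one edge
vanishes on harmonic forms (Theorem~\ref{vanish}). For polyvector fields we
use a Ricci-flat metric.
\end{itemize}
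We extend the de Rham case of (B), with another kernel, to all compact
$\p\bp$-manifolds. We also show that (B) can fail on a Riemannian manifold
whose harmonic forms are closed under the wedge product.

For trees, (B) is essentially the formality argument of \cite{DGMS}; compare
\cite{Zh}, and \cite{CH} for polyvector fields. For loops, the closest results
we know are these. H\'ajek \cite{Ha} treats, among other cases, simply
connected geometrically formal manifolds. Cieliebak, H\'ajek and Volkov
\cite{CHV} obtain triviality up to homotopy for formal manifolds with
$H^1=H^2=0$. Bonechi, Cattaneo and Mnev \cite{BCM} treat the two-torus, and
Campos, Idrissi and Willwacher \cite{CIW} obtain triviality up to homotopy for
surfaces. Statement (B) holds graph by graph, in every complex dimension, and
with no condition on the topology of $M$. Earlier work on (A) is discussed
after Theorem~\ref{main}.

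Section 2 contains the definition, Section 3 the construction and the proof of
(A), and Section 4 the K\"ahler geometry.

\section{Strong homotopy Frobenius algebras}

A {\em graph} $\Ga$ has vertices $1,\ldots,k$ and an ordered list of edges
$e_1,\ldots,e_l$, each joining two different vertices. It is {\em simple} if
it has no double edge. We write $\Ga\setminus e$ and $\Ga/e$ for the deletion
and the contraction of an edge of a simple graph.

Let $(W,D)$ be a complex of superspaces, $SW$ its symmetric algebra, and
$h\in W\ot W$ an even, symmetric, closed element. For $e=\{i,j\}$, let
$h_e\in(SW)^{\ot k}$ be $h$ placed in the factors $i$ and $j$. For
$\al\in(SW)^{\ot k}$, let $\al|_e$ be the result of multiplying these two
factors.

A {\em strong homotopy Frobenius algebra} on $W$ with copairing $h$ is a
family of linear functionals $Z_\Ga$ on $(SW)^{\ot k}$, of parity $l$. They
are required to be invariant under renumbering of vertices, alternating in the
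edges, and multiplicative under disjoint union, and to satisfy
\begin{equation}\label{id}
(-1)^lZ_\Ga(D\al)+\sum_{i=1}^l(-1)^{i-1}
\Bigl(Z_{\Ga/e_i}(\al|_{e_i})-Z_{\Ga\setminus e_i}(h_{e_i}\al)\Bigr)=0
\end{equation}
for every simple graph. Being alternating, $Z_\Ga$ is zero if $\Ga$ has a
double edge. This is a version for complexes of the Maurer--Cartan elements of
Campos and Willwacher \cite{CW}; see also \cite{NW}.

The one-vertex graph gives the trace of a product. For a single edge,
(\ref{id}) says that $h$ inverts the trace pairing up to homotopy, and larger
graphs supply the higher homotopies. A finite-dimensional commutative
Frobenius superalgebra with even trace is an example in which $Z_\Ga=0$
whenever $\Ga$ has an edge. We call a structure with this property
{\em strict}.

\section{An explicit construction in all genera}

We work in one of two situations.
\begin{itemize}
\item[(I)] $M$ is a closed oriented Riemannian manifold of even dimension
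$m\geq2$, $V=\Omega^\bullet M$, and $D=d$.
\item[(II)] $M$ is a compact K\"ahler manifold of real dimension $m=2n$, and
$F$ is a Hermitian holomorphic bundle of rank $n$, with a holomorphic
isomorphism of constant norm from $\Lambda^nF$ to the canonical bundle. Here
$V=\Omega^{0,\bullet}(M,\Lambda^\bullet F)$ and $D=\bp$.
\end{itemize}
In both cases $V$ has a metric connection $\nabla$ and an even trace $\int$
with $\int\circ D=0$. Let $V_k$ be the corresponding algebra on $M^k$.
Multiplication gives a map $(SV)^{\ot k}\to V_k$, under which $\al|_e$ becomes
restriction to a diagonal. All commutators are graded.

Let $W\subset V$ be a subcomplex. Our only hypothesis on it is that of
\cite{Me}.

\begin{assumption}\label{ass}
For some odd linear map $Q:V\to V$, the image of $P=1-[D,Q]$ is contained in
$W$.
\end{assumption}

Let $\Delta=[D,D^*]$, with Green operator $G$ and harmonic projection $\Pi$.
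For $0<\ep\leq1$ put
$$
K=D^*G,\qquad R=(1+\ep\Delta)^{-1},\qquad K_\ep=D^*GR^m .
$$
The kernel $a$ of an operator $A$ is defined by
$(A\al)(x)=\int_ya(x,y)\al(y)$. Then $[D,A]$ has kernel $Da$, and likewise for
any derivation annihilated by the trace. For $b\in V$, the operator $[b,A]$
has kernel $(b(x)-b(y))a$. Denote the kernels of $K$, $K_\ep$, $\Pi$ and $1$
by $p$, $p_\ep$, $h$ and $\delta$. Thus $Dp=\delta-h$, and each $p_\ep$ is of
class $C^1$.

In a chart we identify $V$ with differential forms. In case (II) we do this by
matching $dz^1,\ldots,dz^n$ with a holomorphic frame of $F$ having the same
product. Put $\xi^i=x^i$ in case (I) and $\xi^i=\bar z^i$ in case (II), and
let $\iota_i$ be contraction with $\p/\p\xi^i$. Let $\nabla^i$ be
$\sum_j g^{ij}\nabla_{\p/\p x^j}$ or $\sum_j g^{j\bar i}\nabla_{\p/\p z^j}$
respectively. Then
\begin{equation}\label{loc}
D^*=-\sum_i\iota_i\nabla^i,\qquad \sum_i\iota_i[\xi^i,D^*]=0,\qquad
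[\xi^i,\Delta]=c\nabla^i+\mbox{a function},
\end{equation}
with $c=2$ in case (I) and $c=1$ in case (II). The first formula is standard.
The second follows from it, since $\sum g^{ij}\iota_i\iota_j=0$ in case (I)
and $[\xi^i,D^*]=0$ in case (II). The third follows from the Weitzenb\"ock
formula.

Integration by parts gives $\int(D^*\al)\be=(-1)^{|\al|}\int\al D^*\be$. Hence
$\Delta$ is symmetric for the trace pairing, and $p$, $p_\ep$, $h$ are
invariant under the exchange of $x$ and $y$. We may therefore attach $p$ to an
unoriented edge and set
$$
p_\Ga=p_{e_1}\cdots p_{e_l},
$$
and similarly $p_{\Ga,\ep}$. Since $p$ and $p_\ep$ are odd, these products
vanish if $\Ga$ has a double edge.

Let $U$ be a coordinate ball of diameter less than one, relatively compact in
a larger chart. On $U\times U$ put $v=x-y$ and expand a form as
$a=\sum_L(dv)^La_L$. Here $L\subset\{1,\ldots,m\}$, and $a_L$ involves only
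the differentials $dy$. Set
$$
|a|_*=\max_L|v|^{|L|}|a_L|,\qquad
\iota=\sum_i\bigl(\xi^i(x)-\xi^i(y)\bigr)\iota_i ,
$$
where $\iota_i$ acts in the variable $x$.

\begin{lemma}\label{est}
Off the diagonal, $p$ is smooth and $p_\ep\to p$ locally uniformly. Let
$b\in V$, and let $q_\ep$ be the kernel of $K_\ep bK_\ep$. For each $0<\ka<1$
there is a constant $C$, independent of $\ep$, such that
$$
|p_\ep|_*\leq C|v|^{-\ka},\qquad |\iota p_\ep|_*\leq C|v|^{1-\ka},\qquad
|q_\ep|_*\leq C|v|^{1-\ka}.
$$
\end{lemma}

\noindent{\bf Proof}. We count contractions as operators of order one, as in
Getzler's rescaling. Let $\cD^j$ be spanned by products of an element of $V$
and at most $j$ derivations of $V$. Then $[\cD^i,\cD^j]\subset\cD^{i+j-1}$.
By (\ref{loc}), $D^*\in\cD^2$, and hence $\Delta\in\cD^2$.

Assign order $j$ to the elements of $\cD^j$, order $-2$ to $G$ and $\ep R$,
order $0$ to $R$, and every order to $\Pi$. Let $\cA^j$ be the space of
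families, indexed by $\ep$, spanned by products of these operators of total
order at most $j$. By the spectral theorem and elliptic regularity, such a
family is bounded between the Sobolev spaces $H^{s+j}\to H^s$, uniformly in
$\ep$, for each real $s$. The identities
$$
[X,R]=-\ep R[X,\Delta]R,\qquad [X,G]=-G[X,\Delta]G+\Pi XG-GX\Pi
$$
give
\begin{equation}\label{comm}
[\cD^i,\cA^j]\subset\cA^{i+j-1}.
\end{equation}
We have $K_\ep\in\cA^0$. For a smooth function $f$, the form
$(f(x)-f(y))^rp_\ep$ is thus the kernel of a family in $\cA^{-r}$. It is
bounded in any given $C^s$ norm when $r$ is large. Since $p_\ep\to p$ as
distributions, the first assertion follows.

\smallskip
{\em Claim. Let $j\in\{0,1\}$, and let a family in $\cA^{-j}$ have continuous
kernels $a$. If $j=1$, suppose that their pull-backs to the diagonal vanish.
Then $|a|_*\leq C|v|^{j-\ka}$.}
\smallskip

Extend the coordinates and their differentials to elements of $V$ by a
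cut-off. Fix $L$, with complement $L^c$, and a monomial $v^\be$ of degree
$|L|+1-j$. On $U\times U$, the form $v^\be(dv)^{L^c}a$ is the kernel of an
$(m+1-j)$-fold commutator with elements of $V$. This commutator lies in
$\cA^{-m-1}$. Dirac sections are uniformly bounded in $H^{-(m+\ka)/2}$, so
their images are uniformly bounded in $H^{m/2+1-\ka/2}\subset C^{1-\ka}$.

The coefficient of $dv^1\cdots dv^m$ in this kernel is $\pm v^\be a_L$, which
is therefore uniformly $(1-\ka)$-H\"older in $x$. It vanishes at $x=y$, by
continuity of $a$ if $\be\neq0$ and by hypothesis if $\be=0$. Thus
$|v^\be a_L|\leq C|v|^{1-\ka}$ for all these monomials, which proves the
claim.

The first estimate is the claim with $j=0$. For the third, $K_\ep^2=0$ gives
$K_\ep bK_\ep=K_\ep[b,K_\ep]\in\cA^{-1}$. The pull-back of $q_\ep$ to the
diagonal is $\int_zp_\ep(x,z)b(z)p_\ep(z,x)$. This is zero because $p_\ep$ is
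odd and symmetric, so the claim applies with $j=1$.

For the second estimate, choose a function $\phi$ equal to one on $U$ and
supported where the extended coordinates are the original ones. On $U\times U$
the form $\iota p_\ep$ is the kernel of $\sum_i\phi\iota_i[\xi^i,K_\ep]$, and
it vanishes at $x=y$. It suffices to show that this family lies in $\cA^{-1}$.

Expand the commutator by the Leibniz rule. The terms with $[\xi^i,D^*]$ sum to
zero by (\ref{loc}), and the terms containing $\Pi$ have every order. The
remaining terms have the form
$$
\sum_i\phi\iota_i\,D^*A'[\xi^i,\Delta]A'' ,
$$
where $A'$ and $A''$ are products of $G$, $R$, $\ep R$ of total order $-4$.
Work modulo $\cA^{-1}$. By (\ref{comm}) we may move $\phi\iota_i$ past
$D^*A'$, apply (\ref{loc}), and move $\phi$ back. The result is a multiple of
$\phi D^*A'D^*A''$. This vanishes, since $D^*$ commutes with $A'$ and
$(D^*)^2=0$. $\Box$

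\medskip

As $p_\ep$ has degree $m-1$, its coefficients are $O(|v|^{1-m-\ka})$. By
dominated convergence the distribution $p$ is an integrable form, and the
estimates also hold for $p$ and for $q(x,y)=\int_zp(x,z)b(z)p(z,y)$.

To estimate products we use a form of Hepp's sector decomposition. For $k\geq2$
distinct points of $U$, choose a spanning tree of minimal Euclidean length.
Let $u_1,\ldots,u_{k-1}$ be its edge vectors, ordered by increasing length.
This divides $U^k$, up to a null set, into finitely many sectors, each with
linear coordinates $x_1,u_1,\ldots,u_{k-1}$. Put
$$
r_j=|u_j|,\qquad r_k=1,\qquad t_j=r_j/r_{j+1},\qquad
Y_j=\sum_{i\leq j}u_i\cdot\frac{\p}{\p u_i}\qquad(1\leq j<k).
$$
In case (II), replace $Y_j$ by its $(0,1)$ part. Let $\|\cdot\|$ be the
pointwise norm for the metric $|dx_1|^2+\sum|du_j|^2/r_j^2$. Call a family of
forms $\omega$ {\em tame} if, for each $\ka>0$, it satisfies uniform estimates
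$$
\|\omega\|\leq Cr_1^{-\ka},\qquad
\|\iota(Y_j)\omega\|\leq Ct_jr_1^{-\ka}\qquad(1\leq j<k)
$$
on every sector. Products of tame families are tame. Forms with bounded
coefficients are tame, since $r_j\leq t_j\leq1$.

\begin{lemma}\label{conv}
A tame family has an integrable majorant on $U^k$. For every graph, the forms
$p_{\Ga,\ep}$ have an integrable majorant on $M^k$, and so converge to $p_\Ga$
in $L^1$.
\end{lemma}

\noindent{\bf Proof}. After multiplying by constant forms, we may assume that
the tame form $\omega$ has top degree. Then
$\|\iota(Y_j)\omega\|=\|Y_j\|\,\|\omega\|$, and $\|Y_j\|$ is bounded below.
Since $t_1\cdots t_{k-1}=r_1$, for small $\ka$ we get
$$
\|\omega\|\leq Cr_1^{-\ka}\min_jt_j\leq Cr_1^{1/(k-1)-\ka}
\leq C\prod_{j<k}r_j^{1/k^2}.
$$
The Euclidean coefficient of $\omega$ is thus at most
$C\prod_j|u_j|^{1/k^2-m}$, which is integrable.

Next we show that $p_\ep(x_a,x_b)$ is tame. The vector $v=x_a-x_b$ is a signed
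sum of the $u_i$ along a path in the tree. By minimality, $r_i\leq|v|$ for
each of them. Hence $\|dv\|\leq C|v|$, and Lemma~\ref{est} gives
$\|p_\ep\|\leq C|v|^{-\ka}\leq Cr_1^{-\ka}$.

Contracting $Y_j$ with $dx_b$ produces a factor $O(r_j)$. For the contractions
with $dv$ there are two cases. If all indices on the path are at most $j$,
they add up to $\iota p_\ep$, whose norm is at most
$C|v|^{1-\ka}\leq Cr_jr_1^{-\ka}$. Otherwise $|v|\geq r_{j+1}$, and
$\iota(Y_j)dv=O(r_j)=O(t_j|v|)$. Both cases give the required estimate.

Finally, near a point of $M^k$, group together the vertices whose positions
coincide at that point. The edges inside each group give a tame family, and
the edges between groups give uniformly bounded forms. Compactness of $M^k$
finishes the proof. $\Box$

\begin{lemma}\label{leib}
The functionals $Z_\Ga(\al)=\int_{M^k}p_\Ga\al$ satisfy {\rm(\ref{id})} for
all $\al\in V_k$. Equivalently, for every simple graph,
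\begin{equation}\label{dist}
Dp_\Ga=\sum_i(-1)^{i-1}(\delta_{e_i}-h_{e_i})\,p_{\Ga\setminus e_i}
\end{equation}
as distributions, where $\delta_ep_{\Ga\setminus e}$ means
$\al\mapsto Z_{\Ga/e}(\al|_e)$.
\end{lemma}

\noindent{\bf Proof}. Let $T_\Ga(\al)$ be the left side of (\ref{id}). We
prove $T_\Ga=0$ by induction on $k$. The case $k=1$ is $\int\circ D=0$.

{\em Localization.} The Leibniz rule holds for exterior products of
distributions and for products with smooth forms. This settles disconnected
graphs. Near a point outside the small diagonal $x_1=\cdots=x_k$, the vertices
split into two nonempty groups which stay apart. The edges between the groups
carry smooth forms with $Dp_e=-h_e$, and induction applies to each group.
Hence $T_\Ga$ is supported on the small diagonal.

{\em A vertex of valency one.} Let it be $k$, with edge $e=e_l$, and let
$\Ga'$ be the graph without it. Put $J\al=\int_{x_k}p_e\al$. This lies in
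$V_{k-1}$, because $K$ preserves smooth dependence on parameters. From
$[D,K]=1-\Pi$ we get
$$
DJ\al+JD\al=\al|_e-\int_{x_k}h_e\al .
$$
By Fubini's theorem, $T_\Ga(\al)=T_{\Ga'}(J\al)=0$.

{\em A vertex of valency two.} Let it be $k$, with neighbours $1$ and $2$, and
again let $\Ga'$ be the graph without it. By localization and density we may
take $\al=\al'b(x_k)$, with $\al'$ supported in $U^{k-1}$. Let $\chi$ be a
compactly supported function equal to one near zero, and put
$$
\chi_\rho=\chi\bigl((x_2-x_1)/\rho,\ldots,(x_{k-1}-x_1)/\rho\bigr).
$$
Then $T_\Ga(\al)=T_\Ga(\chi_\rho\al)$. As $\rho\to0$, the function $\chi_\rho$
tends to zero almost everywhere on $M^k$. It also does so on the diagonal of
each edge, except for the edge $\{1,2\}$ when $k=3$. In that case contraction
creates a double edge, and the term is zero. By Lemma~\ref{conv}, only the
term with $D\chi_\rho$ can survive. Integrating out $x_k$ gives
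$$
T_\Ga(\al)=\pm\lim_{\rho\to0}\int_{M^{k-1}}
q(x_1,x_2)\,D\chi_\rho\;p_{\Ga'}\al' .
$$
The form $q$ obeys the two estimates used for $p_\ep$, so it is tame on
$U^{k-1}$. On the support of $D\chi_\rho$ all distances are $O(\rho)$, and so
$$
\|q\|\leq C\rho\,r_1^{-\ka},\qquad \|D\chi_\rho\|\leq C,\qquad
|\iota(Y_j)D\chi_\rho|\leq Cr_j/\rho .
$$
Hence $q\,D\chi_\rho$ is tame uniformly in $\rho$. It tends to zero almost
everywhere, so the limit is zero.

{\em All valencies at least three.} Now $l\geq3k/2$. In case (II), $p$ and $h$
have degree $n$ in $F$. Each term of $T_\Ga$ then involves only the component
of $\al$ of degree $n(k-l)<0$ in $F$, so $T_\Ga=0$. In case (I), each term
involves only the component of degree $mk-l(m-1)-1$. This is negative if
$m\geq4$.

There remains case (I) with $m=2$ and $k\geq4$. Then $M$ is a Riemann surface,
and $K=[d_c,G\Lambda]$ in the notation of 4.2. The kernel of $G\Lambda$ is the
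scalar Green function. In a holomorphic coordinate it is a constant times
$\log|x-y|$ plus a smooth function, so
\begin{equation}\label{angle}
p=\mbox{const}\cdot d\Arg(x-y)+\mbox{a smooth form}.
\end{equation}
Take $\al$ supported in $U^k$, write $x_i=x_1+rc_i$ with
$(c_2,\ldots,c_k)\in S^{2k-3}$, and use a cut-off $\chi(r/\rho)$. As above,
$T_\Ga(\al)$ is the limit of a finite sum of integrals
$\int d\chi(r/\rho)\,\theta\,\be$. Here $\be$ is smooth with compact support,
and $\theta$ is a product of forms $d\Arg(x_i-x_j)$.

The form $\theta$ is tame and is pulled back from the sphere, so it is
integrable there. On a level set of $r$, the form $\be$ differs by $O(r)$ from
the pull-back of its restriction $\be_0$ to the small diagonal. The limit is
therefore $\pm\int_{S^{2k-3}}\theta\cdot\int_U\be_0$. Kontsevich's lemma
\cite[\S6.6]{Ko2} states that, for $k\geq3$, a product of $2k-3$ such angle
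forms has integral zero over the space of configurations of $k$ points in the
plane modulo translations and positive dilations. That space has full measure
in our sphere, so $T_\Ga=0$. $\Box$

\begin{theorem}\label{main}
Let $V$ be as in {\rm(I)} or {\rm(II)}, and let $W$ satisfy
Assumption~\ref{ass}. Put
$$
h^W=(P\ot P)h,\qquad p^W=p+\tfrac12\bigl(Q\ot(1+P)+(1+P)\ot Q\bigr)h .
$$
Then the integrals
$$
Z_\Ga(\al)=\int_{M^k}p^W_{e_1}\cdots p^W_{e_l}\,\al,\qquad
\al\in(SW)^{\ot k},
$$
converge absolutely for all graphs and make $W$ a strong homotopy Frobenius
algebra with copairing $h^W$.

The operator $K^W$ with kernel $p^W$ again satisfies Assumption~\ref{ass}. The
$A_\infty$-products which {\rm\cite{Me}} attaches to it are the signed sums of
the $Z_\Ga$ over planar binary trees, with $h^W$ attached at the root.
\end{theorem}

\noindent{\bf Proof}. The element $h^W\in W\ot W$ is even, closed and
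symmetric. The element $s=p^W-p\in V\ot V$ is smooth, odd and symmetric, and
$$
Ds=\tfrac12\bigl((1-P)\ot(1+P)+(1+P)\ot(1-P)\bigr)h=h-h^W .
$$
The product $\prod_e(p_e+s_e)$ is a sum of forms $p_{\Ga'}$, for subgraphs
$\Ga'$, times smooth forms. It is integrable by Lemma~\ref{conv}. Applying
(\ref{dist}) and the Leibniz rule to each summand gives (\ref{dist}) for $p^W$
and $h^W$, which is (\ref{id}). The symmetry and multiplicativity of the
$Z_\Ga$ are immediate.

The operator $1-[D,K^W]$ has kernel $h^W$, so it maps $V$ into $W$. Merkulov's
products are $\mu_n=(1-[D,K^W])\lambda_n$. Here $\lambda_n$ is a signed sum
over planar binary trees, with the product at each vertex and $K^W$ on each
internal edge. Writing these operators as integrals gives the last assertion.
$\Box$

\medskip

If $W$ contains the space $\Harm$ of harmonic elements, we may take $Q=K$.
Then $p^W=p$, and the structure depends only on the metrics.

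An unoriented edge needs a symmetric kernel, which is why $K^W$ takes the
place of $Q$. When $W\subset V$ is a quasi-isomorphism, as in Merkulov's three
examples, the $A_\infty$-algebras defined by $Q$ and by $K^W$ are both
quasi-isomorphic to $V$ \cite{Ma}. We make no claim about loops for an
abstract algebra $V$, where there is no trace to define them.

In case (I), graph integrals and their identities are known for propagators
chosen to be regular on the blow-up of the diagonal \cite{CM,CW,CV}. Axelrod
and Singer \cite{AS} treated the Hodge propagator in dimension three. Our
proof needs no smoothness on the blow-up, and in it the identity $K^2=0$
replaces Kontsevich's reflection argument at a bivalent vertex \cite{Ko1}.
Wang and Yan \cite{WY1} used Getzler's rescaling to define a much wider class
of Dolbeault graph integrals, as principal values, on real analytic K\"ahler
manifolds. They study the anomalies of such integrals in \cite{WY2}. For the
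algebras (II), the lemmas above give absolute convergence for smooth metrics
and show that no anomaly occurs.

\section{The algebras of a K\"ahler manifold}

\paragraph{4.1. A second differential.}
The vanishing rests on the following extension of the argument of \cite{DGMS}
to graphs with loops.

\begin{theorem}\label{vanish}
Let $V$ be as in {\rm(I)} or {\rm(II)}. Suppose that $V$ has an odd derivation
$D'$ with
\begin{equation}\label{two}
D'^2=0,\qquad \textstyle\int\circ D'=0,\qquad [D',D^*]=0,\qquad
[D',D'^*]=\Delta .
\end{equation}
Then $\int_{M^k}p_\Ga\al=0$ for every graph with at least one edge and every
$\al\in V_k$ with $D'\al=0$. In particular, the strong homotopy Frobenius
algebra on $\Harm$ is strict.

Such a derivation exists on the de Rham and Dolbeault algebras of every
compact K\"ahler manifold, and on the polyvector fields of every compact
Ricci-flat K\"ahler manifold with trivial canonical bundle.
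\end{theorem}

\noindent{\bf Proof}. By (\ref{two}), $D'$ commutes with $\Delta$, and both
$D'$ and $D'^*$ annihilate $\Harm$. So $D'$ commutes with $G$ and $R$, and
$$
K_\ep=[D',\,D'^*D^*G^2R^m].
$$
The kernel $f_\ep$ of $D'^*D^*G^2R^m$ is of class $C^2$. We have
$p_\ep=D'f_\ep$ and $D'p_\ep=0$, and therefore
$$
\int p_{\Ga,\ep}\,\al
=\int D'\bigl((f_\ep)_{e_1}\,p_{\Ga\setminus e_1,\ep}\,\al\bigr)=0 .
$$
Lemma~\ref{conv} allows us to let $\ep\to0$. Products of harmonic elements are
$D'$-closed, which gives strictness. The derivations are constructed in 4.2
and 4.3. $\Box$

\medskip

Degrees alone account for part of this vanishing. In case (II), $p_\Ga=0$ for
connected graphs with two or more loops. In case (I) with $m\geq4$, a familiar
degree count removes such graphs on harmonic forms (compare \cite{CW}). No
such count removes the one-loop graphs, as 4.5 shows, and on surfaces it does
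not bound the number of loops.

\paragraph{4.2. The real and the complex algebra.}
Let $M$ be compact K\"ahler, let $\Lambda$ be the adjoint of multiplication by
the K\"ahler form, and put $d_c=i(\p-\bp)$. The K\"ahler identities give
(\ref{two}) for $D=d$ and $D'=d_c$. They also give it for $D=\bp$ and $D'=\p$
on $\Omega^{\bullet,\bullet}M$, which is case (II) with $F$ the holomorphic
cotangent bundle.

Merkulov's complexes $(\Ker d_c^*,d)$ and $(\Ker\p^*,\bp)$ contain $\Harm$.
Hence they carry canonical strong homotopy Frobenius algebras which are strict
on harmonic forms. In the real case
$$
K=d_cG\Lambda-G\Lambda d_c .
$$
The first summand is Merkulov's operator $Q$, so the two homotopies agree on
$d_c$-closed forms.

On a surface, $K^2=K\Pi=\Pi K=0$, and by (\ref{angle}) the kernel $p$ extends
smoothly to the real oriented blow-up of the diagonal. Up to sign it is
therefore a special propagator in the sense of Cieliebak and Volkov \cite{CV}.
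Their Maurer--Cartan element is a sum of integrals $\pm\int p_\Ga\al$ with
harmonic insertions. For every closed oriented surface and every metric, it
thus reduces exactly to the triple intersection product. This includes the
vanishing for $S^2$ which is noted as missing in \cite{CHV}.

\paragraph{4.3. The algebra of a Calabi--Yau manifold.}
Suppose that the compact K\"ahler manifold $M$ has a holomorphic volume form.
By Yau's theorem each K\"ahler class contains a Ricci-flat metric, and for
this metric the volume form is parallel. We are then in case (II) with
$F=T^{1,0}M$. The second differential below corresponds to $\p^*$ under
contraction with the volume form, and appears in \cite{CH}. We check
(\ref{two}) directly.

The metric identifies $T^{1,0}M$ with $\Lambda^{0,1}T^*M$. So $V$ consists of
sections of the exterior algebra on two copies of one bundle. Rotations of the
two copies are parallel unitary automorphisms of $V$ which preserve the trace.
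At the centre of normal coordinates put $\eta^j=d\bar z^j$ and
$\theta^j=\p/\p z^j$. There
$$
D=\sum_j\eta^j\nabla_{\bar j},\qquad
D^*=-\sum_k\frac{\p}{\p\eta^k}\nabla_k .
$$
Let $D'=\sum_j\theta^j\nabla_{\bar j}$ be the conjugate of $D$ by a quarter
turn. It is a derivation with $D'^2=0$ and $\int\circ D'=0$. Moreover
$$
[D',D^*]=\sum R_{k\bar ja\bar b}\,\theta^j\frac{\p}{\p\eta^k}
\Bigl(\theta^b\frac{\p}{\p\theta^a}+\eta^b\frac{\p}{\p\eta^a}\Bigr).
$$
The curvature tensor is symmetric in $j,b$ and in $k,a$. The first symmetry
kills the first summand. The second reduces the other summand to
$\sum R_{k\bar ja\bar k}\,\theta^j\,\p/\p\eta^a$, which is zero because the
Ricci tensor is zero.

So $[D',D^*]=0$, and by adjunction $[D,D'^*]=0$. Rotating through $\pi/4$
gives $[D-D',D^*+D'^*]=0$, that is, $[D',D'^*]=\Delta$. This proves
(\ref{two}). Merkulov's third complex consists of the divergence-free
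polyvector fields, and it contains $\Harm$. It therefore also carries a strong
homotopy Frobenius algebra which is strict on harmonic elements.

\paragraph{4.4. Manifolds satisfying the $\p\bp$-lemma.}
Without a K\"ahler metric we replace the Green operator by a Green form of
logarithmic type, constructed as in Gillet and Soul\'e \cite{GS}.

\begin{theorem}\label{ddbar}
Let $M$ be a compact complex manifold of dimension $n$ satisfying the
$\p\bp$-lemma. There are a space $\cH\subset\Ker d\cap\Ker d_c$ of real forms
mapping isomorphically onto $H^\bullet(M,{\mathbb R})$, and a real symmetric
$(2n-1)$-form $p$ on the complement of the diagonal in $M^2$, with these
properties.
\begin{itemize}
\item[{\rm(i)}] The form $p$ extends smoothly to the real oriented blow-up of
the diagonal. As currents, $dp=\delta-h$, where $h\in\cH\ot\cH$ inverts the
Poincar\'e pairing.
\item[{\rm(ii)}] $\int_{M^k}p_\Ga\al=0$ whenever $\Ga$ has an edge and
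$d_c\al=0$.
\end{itemize}
\end{theorem}

\noindent{\bf Proof}. Represent a basis of the complex cohomology by closed
forms of pure type, compatibly with conjugation. Let $\cH$ be the real part of
their span. Then $h$ is a closed $(n,n)$-form representing the diagonal.

Let $\pi:X\to M^2$ be the complex blow-up of the diagonal, with exceptional
divisor $E$ and canonical section $\sigma$ of ${\mathcal O}(E)$. Products of
$\p\bp$-manifolds, and their blow-ups along $\p\bp$-submanifolds, satisfy the
$\p\bp$-lemma \cite{St1,St2}. Hence $X$ does. Choose a metric on
${\mathcal O}(E)$ invariant under the exchange of factors. By the
Poincar\'e--Lelong formula, a constant multiple
$\varphi=c_0\log\|\sigma\|^2$ satisfies $dd_c\varphi=\delta_E-\eta$, where
$\eta$ is a smooth closed $(1,1)$-form.

Let $c_i$ be the average of the pull-backs of the $i$-th Chern form of $M$
from the two factors, for some Hermitian metric, and put
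$$
\gamma=(-\eta)^{n-1}+\sum_{i=1}^{n-1}c_i(-\eta)^{n-1-i}.
$$
On $E$ this form represents the Euler class of $\pi^*N/{\mathcal O}(-1)$,
where $N$ is the normal bundle of the diagonal. The Thom class of $N$ pulls
back to the product of this Euler class and the Thom class of
${\mathcal O}(-1)$. So $\eta\gamma$ is cohomologous to $\pi^*h$, and
$$
\eta\gamma-\pi^*h=dd_c\be
$$
for a smooth real symmetric form $\be$ on $X$. Put
$p=d_c(\varphi\gamma+\be)$. On $X$ we have $dp=\delta_E\gamma-\pi^*h$. Since
$\gamma$ has integral one on each fibre of $E\to M$, pushing forward gives
$dp=\delta-h$.

Use the blow-up coordinates $z=v^1$, $w^i=v^i/v^1$ and $y$, where $v^1$ is a
largest complex component of $v$. Then $d_c\varphi$ is a constant times
$d\Arg z$ plus a smooth form on $X$. This proves (i).

Define $p_\ep$ by replacing $\varphi$ with $c_0\log(\|\sigma\|^2+\ep)$. This
multiplies $d_c\varphi$ by a function with values in $[0,1]$. The forms $dz$,
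$dw^i$, $dy$, their conjugates, and $d\Arg z$ are bounded in $|\cdot|_*$, and
their contractions by $\iota$ are $O(|v|)$. Hence $p_\ep$ satisfies the first
two estimates of Lemma~\ref{est}. The proof of Lemma~\ref{conv} then gives
$p_{\Ga,\ep}\to p_\Ga$ in $L^1$.

By resolution of indeterminacy, $M^k$ has a smooth compact modification on
which every projection to $M^2$ lifts holomorphically to $X$. There
$p_{\Ga,\ep}\al$ is $d_c$ of a smooth form, so its integral is zero. Letting
$\ep\to0$ gives (ii). $\Box$

\medskip

We do not claim that the operator with this kernel has square zero.

\paragraph{4.5. Trees do not control loops.}
The following example is suggested by the classical relation between one-loop
determinants and Reidemeister torsion.

\begin{proposition}
There is a closed oriented Riemannian four-manifold on whose harmonic forms
$Z_\Ga$ vanishes for every tree with an edge, but not for every cycle.
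\end{proposition}

\noindent{\bf Proof}. Let $A\in SL_3({\mathbb Z})$ have characteristic
polynomial $x^3-5x^2+6x-1$. Its eigenvalues are $e^{\lambda_i}$, where the
$\lambda_i$ are real, distinct and nonzero, with sum zero. Give its mapping
torus $M$ the metric $dt^2+\sum e^{2\lambda_it}dx_i^2$, in eigencoordinates.
The harmonic forms are spanned by $1$, $a=dt$, $dx_1dx_2dx_3$ and the volume
form. They form a subalgebra which $K$ annihilates. Integrating out a vertex
of valency one shows that every tree with an edge gives zero.

Let $k\geq5$. By Weyl's law $K$ lies in the $k$-th Schatten class, and
$K_\ep\to K$ in that class. By Lemma~\ref{conv} and Lidskii's theorem, the
cycle of length $k$ with $a$ at each vertex has the value
$$
\pm\lim_{\ep\to0}\Str(K_\ep a)^k=\pm\Str(Ka)^k
=\pm\sum_{\mu\neq0}\nu(\mu)\mu^k .
$$
Here $\nu(\mu)$ is the superdimension of the generalized $\mu$-eigenspace of
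$Ka$. If all these values vanished, the meromorphic function
$\sum\nu(\mu)\mu^5/(1-z\mu)$ would vanish, and so would every $\nu(\mu)$. We
show that $\nu(-1/\lambda_1)=\pm1$.

Put $s=\lambda_1+\tau$, and consider $d_s=d+sa$ on $V[[\tau]]$. It preserves
the splitting $V=\Harm\oplus V'$, where $V'$ is the annihilator of $\Harm$
under the trace pairing. It is acyclic on $\Harm[[\tau]]$. Let $C$ be the
image of $K$, which is also the kernel of $K$ on $V'$.

On $C[[\tau]]$ we have $Kd_s=1+sKa$. By the Riesz decomposition of $Ka$, this
map is injective and its cokernel has superdimension $\nu(-1/\lambda_1)$. Thus
$C[[\tau]]\oplus d_sC[[\tau]]$ is an acyclic subcomplex of $V'[[\tau]]$, and
the odd map $K$ identifies the quotient with that cokernel. The cohomology of
$d_s$ therefore has Euler characteristic $-\nu(-1/\lambda_1)$.

On the other hand, $d_s=e^{-st}de^{st}$ locally. By the Wang sequence its
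cohomology is the sum of the cokernels of $1-e^{\pm s}\Lambda^qA$ on
$\Lambda^q{\mathbb R}^3[[\tau]]$, for $0\leq q\leq3$, the sign depending on the
gluing convention. The eigenvalues of the $\Lambda^qA$ are $1$, the
$e^{\lambda_i}$, the $e^{-\lambda_i}$, and $1$. Each of $e^{\pm\lambda_1}$
occurs exactly once. So the cohomology is one-dimensional, and
$\nu(-1/\lambda_1)=\pm1$. $\Box$

{\small
\begin{thebibliography}{DGMS}

\bibitem[AS]{AS} S.\ Axelrod and I.M.\ Singer, {\em Chern--Simons perturbation
theory II}, J.\ Differential Geom.\ {\bf 39} (1994), 173--213.

\bibitem[BCM]{BCM} F.\ Bonechi, A.S.\ Cattaneo and P.\ Mnev, {\em The Poisson
sigma model on closed surfaces}, arXiv:1110.4850.

\bibitem[CIW]{CIW} R.\ Campos, N.\ Idrissi and T.\ Willwacher,
{\em Configuration spaces of surfaces}, arXiv:1911.12281.

\bibitem[CW]{CW} R.\ Campos and T.\ Willwacher, {\em A model for configuration
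spaces of points}, Algebr.\ Geom.\ Topol.\ {\bf 23} (2023).

\bibitem[CM]{CM} A.S.\ Cattaneo and P.\ Mnev, {\em Remarks on Chern--Simons
invariants}, Comm.\ Math.\ Phys.\ {\bf 293} (2010), 803--836.

\bibitem[CHV]{CHV} K.\ Cieliebak, P.\ H\'ajek and E.\ Volkov, {\em Chain-level
equivariant string topology: algebra versus analysis}, arXiv:2202.06837.

\bibitem[CV]{CV} K.\ Cieliebak and E.\ Volkov, {\em Chern--Simons theory and
string topology}, arXiv:2312.05922.

\bibitem[CH]{CH} J.\ Cirici and G.\ Horel, {\em Formality of hypercommutative
algebras of K\"ahler and Calabi--Yau manifolds}, arXiv:2302.08492.

\bibitem[DGMS]{DGMS} P.\ Deligne, P.\ Griffiths, J.\ Morgan and D.\ Sullivan,
{\em Real homotopy theory of K\"ahler manifolds}, Invent.\ Math.\ {\bf 29}
(1975), 245--274.

\bibitem[GS]{GS} H.\ Gillet and C.\ Soul\'e, {\em Arithmetic intersection
theory}, Publ.\ Math.\ IH\'ES {\bf 72} (1990), 93--174.

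\bibitem[Ha]{Ha} P.\ H\'ajek, {\em Twisted $IBL_\infty$-algebra and string
topology: first look and examples}, arXiv:1811.05281.

\bibitem[Ko1]{Ko1} M.\ Kontsevich, {\em Feynman diagrams and low-dimensional
topology}, First European Congress of Mathematics, Vol.\ II, Birkh\"auser,
1994, 97--121.

\bibitem[Ko2]{Ko2} M.\ Kontsevich, {\em Deformation quantization of Poisson
manifolds}, Lett.\ Math.\ Phys.\ {\bf 66} (2003), 157--216.

\bibitem[Ma]{Ma} M.\ Markl, {\em Transferring $A_\infty$ (strongly homotopy
associative) structures}, arXiv:math/0401007.

\bibitem[Me]{Me} S.A.\ Merkulov, {\em Strong homotopy algebras of a K\"ahler
manifold}, Internat.\ Math.\ Res.\ Notices (1999), 153--164.

\bibitem[NW]{NW} F.\ Naef and T.\ Willwacher, {\em Homotopy Frobenius
structures on the cohomology of a manifold}, arXiv:2606.28466.

\bibitem[Pe]{Pe} D.\ Petersen, {\em A closer look at Kadeishvili's theorem},
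High.\ Struct.\ {\bf 4} (2020).

\bibitem[St1]{St1} J.\ Stelzig, {\em The double complex of a blow-up}, Int.\
Math.\ Res.\ Not.\ (2021).

\bibitem[St2]{St2} J.\ Stelzig, {\em On the structure of double complexes},
J.\ London Math.\ Soc.\ {\bf 104} (2021).

\bibitem[WY1]{WY1} M.\ Wang and J.\ Yan, {\em Feynman graph integrals on
K\"ahler manifolds}, arXiv:2507.09170.

\bibitem[WY2]{WY2} M.\ Wang and J.\ Yan, {\em Renormalizations in holomorphic
field theories on K\"ahler manifolds}, arXiv:2608.00546.

\bibitem[Zh]{Zh} J.\ Zhou, {\em Hodge theory and $A_\infty$-structures on
cohomology}, Internat.\ Math.\ Res.\ Notices (2000), 71--78.

\end{thebibliography}
}

\end{document}
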